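\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exple}[thm]{Example}
\newtheorem{rque}[thm]{Remark}

\newcommand{\GFN}{\mathfrak{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}

\title{Non-ambiguous trees: differential transcendence\\ in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
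\maketitle

\begin{abstract}
\noindent
Aval, Boussicault, Delcroix-Oger, Hivert and Laborde-Zubieta defined
non-ambiguous trees of dimension $(d,k)$ and found a partial differential
equation for their generating series. They solved it in dimensions $(2,1)$ and
$(d,d)$, and left the other cases open. We prove that in every other dimension
the series satisfies no algebraic ordinary differential equation, in any of its
variables. More generally, we decide for every set of allowed directions whether
the series is differentially algebraic.

\medskip\noindent\textbf{R\'esum\'e.}
La s\'erie g\'en\'eratrice des arbres non ambigus de dimension $(d,k)$ est connue
explicitement en dimensions $(2,1)$ et $(d,d)$. Nous montrons que dans tous les
autres cas elle ne v\'erifie aucune \'equation diff\'erentielle ordinaire
alg\'ebrique. Plus g\'en\'eralement, nous d\'eterminons les ensembles de
directions pour lesquels elle est diff\'erentiellement alg\'ebrique.
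\end{abstract}

\section*{Introduction}

Non-ambiguous trees (NATs) are due to Aval, Boussicault, Bouvel and Silimbani
\cite{ABBS}. They are the rectangular case of the tree-like tableaux of
\cite{ABN}, which describe the stationary distribution of the PASEP.

Aval, Boussicault, Delcroix-Oger, Hivert and Laborde-Zubieta \cite{ABD} extended
them to trees in $\ZZ^d$ with edges of dimension $k$, and showed that the
exponential generating series of these trees satisfies
\[
\GFN_{d,k}=\prod_{\pi\subseteq\{1,\dots,d\},\ |\pi|=k}
\Bigl(1+\int_\pi\GFN_{d,k}\Bigr),
\]
where $\int_\pi$ integrates from $0$ in each variable $x_i$ with $i\in\pi$. The
solution is elementary in dimension $(2,1)$ (see also \cite{CE}), and is a
generalised Bessel function in dimension $(d,d)$. The problem of solving the
equation in the other dimensions is left open in \cite{ABD} and in its full
version \cite{ABDfull}.

We settle this problem in the negative. A series is \emph{D-algebraic} if it
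satisfies an algebraic ordinary differential equation in each of its variables.
This class contains the algebraic, elementary, hypergeometric, elliptic and
Painlev\'e functions. It is closed under field operations, differentiation,
composition and taking implicit functions, so it contains every closed form
built in these ways. We prove that
\begin{center}
\emph{$\GFN_{d,k}$ is D-algebraic if and only if $k=d$ or $(d,k)=(2,1)$.}
\end{center}
This is a special case of a classification over all sets of allowed directions
(Theorem~\ref{main}).

The model for such a statement is the classification of walks in the quadrant
\cite{BBR,DHRS}. There, as for the Bell numbers and their relatives
\cite{Kla,BDR}, differential transcendence is deduced from a linear difference
equation. It can also be deduced from the asymptotics of the coefficients
\cite{LLX}. Here the only input is a nonlinear equation which is itself
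differential, and we have to show that it cannot be reduced to ordinary ones. We
expand the series in one variable and study the resulting sequence of functions,
in the spirit of the solvability test of Guttmann and Enting \cite{GE} (see
\cite{LLQS} for a recent use of anisotropic expansions). Each of these functions
is D-algebraic. We show that together they generate a field of infinite
transcendence degree.

The article is organised as follows.\\
In Section~\ref{s:series}, we state the classification and reduce it to two
families of trees.\\
Section~\ref{s:two} treats trees with two directions, for $k\ge2$. We pass to a
two-scale expansion, of the kind introduced by O.~and R.~D.~Costin for ordinary
equations \cite{CC}, and linearise it with K\"ahler differentials \cite{Joh}.
Looking for obstructions in a linearised equation is familiar from integrability
theory \cite{MR}. Our obstruction (Prop.~\ref{key}) is that, for a D-algebraic
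series, the exponent of a deformation in one scale determines an integer
exponent in the other.\\
Section~\ref{s:three} treats dimension $(3,1)$. There the coefficients are
multiple polylogarithms, and we show that Lie brackets of arbitrary length act
non-trivially on them (Prop.~\ref{gamma}).

\section{Generating series of non-ambiguous trees}\label{s:series}

\subsection{Definitions}

Fix integers $d\ge k\ge1$. A \emph{direction} is a $k$-element subset of
$\{1,\dots,d\}$. Let $\Pi$ be a non-empty set of directions.

\begin{defi}
A \emph{NAT with directions in $\Pi$} is a non-empty finite rooted tree $T$ with
the following data.
\begin{itemize}
\item Each vertex other than the root has a direction in $\Pi$, and siblings
have different directions.
\item For each $i$, the $n_i(T)$ vertices whose direction contains $i$ are
numbered $1,\dots,n_i(T)$, so that the numbers decrease along every path leaving
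the root.
\end{itemize}
We set $\GFN_\Pi=\sum_T\prod_{i=1}^d x_i^{n_i(T)}/n_i(T)!$.
\end{defi}

When $\Pi$ contains all directions, these are the NATs of dimension $(d,k)$ of
\cite{ABD}, and $\GFN_\Pi=\GFN_{d,k}$. Deleting the root distributes the labels
among the subtrees. The top vertex of the subtree of direction $\pi$ receives
the largest label of that subtree for each $i\in\pi$. Hence, as in \cite{ABD},
\begin{equation}\label{eq:main}
\GFN_\Pi=\prod_{\pi\in\Pi}\Bigl(1+\int_\pi\GFN_\Pi\Bigr).
\end{equation}
Write $x_\pi=\prod_{i\in\pi}x_i$. The series $\GFN_\Pi$ converges near $0$, since
it is dominated coefficientwise by the solution of $F=\prod_\pi(1+x_\pi F)$.

\begin{exple}\label{solved}
The closed formulas of \cite{ABD} are
\[
\GFN_{\{\pi\}}=\sum_{n\ge0}\frac{x_\pi^n}{(n!)^k}
\qquad\text{and}\qquad
\GFN_{\{\{1\},\{2\}\}}=\frac{e^{x_1+x_2}}{\bigl(1-(e^{x_1}-1)(e^{x_2}-1)\bigr)^2}.
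\]
\end{exple}

\subsection{The classification}

\begin{defi}
A series $F\in\CC[[x_1,\dots,x_d]]$ is \emph{D-algebraic in $x_i$} if
$F,\partial_iF,\partial_i^2F,\dots$ are algebraically dependent over
$\CC(x_1,\dots,x_d)$. It is \emph{D-algebraic} if this holds for every
$i$.\footnote{This is the convention of \cite{BBR}. Some authors only ask for one
algebraic \emph{partial} differential equation, a condition which
\eqref{eq:main} makes automatic.}
\end{defi}

\begin{thm}\label{main}
The series $\GFN_\Pi$ is D-algebraic if and only if $|\Pi|=1$, or $k=1$ and
$|\Pi|=2$.
\end{thm}

\begin{cor}
Let $k<d$ and $(d,k)\neq(2,1)$. Then $\GFN_{d,k}$ is D-algebraic in none of its
variables. Moreover, for all $(x_2,\dots,x_d)$ near $0$ outside a countable union
of proper analytic subsets, the function $x_1\mapsto\GFN_{d,k}(x_1,\dots,x_d)$
satisfies no algebraic differential equation over $\CC(x_1)$.
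\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{main}, because $\GFN_{d,k}$ is
symmetric. A D-algebraic function of one variable generates, with its
derivatives, a field of finite transcendence degree over $\mathbb Q$. It
therefore satisfies an equation with coefficients in $\mathbb Q$. There are
countably many such equations. By the first claim, each of them holds only on a
proper analytic set of parameters.
\end{proof}

\subsection{Reduction to two families}

We call a subset of an integral $\CC$-algebra \emph{small} if it generates a
field of finite transcendence degree over $\CC$. Algebraic relations are
preserved by homomorphisms, so the image of a small set under a homomorphism of
integral $\CC$-algebras is small. The next lemma is standard.

\begin{lem}\label{small}
A series $F$ is D-algebraic if and only if the set of all its partial derivatives
is small. One may use the operators $x_i\partial_i$ instead of $\partial_i$. If
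$F=\sum_jF_j(\sigma)\tau^j$ is D-algebraic, then the set of all derivatives of
all the $F_j$ is small.
\end{lem}

\begin{proof}
Suppose that $F$ is D-algebraic. For each $i$, some $\partial_i^{r_i}F$ is
algebraic over the field $\CC(x)(F,\dots,\partial_i^{r_i-1}F)$. By
differentiating its minimal polynomial, we see that each $\partial^\alpha F$ with
$\alpha_i\ge r_i$ is algebraic over the variables and the derivatives of smaller
total order. So all derivatives are algebraic over the variables and the finitely
many $\partial^\alpha F$ with $\alpha_i<r_i$ for all $i$. The converse and the
second statement are clear. For the last one, set $\tau=0$ in the partial
derivatives.
\end{proof}

\begin{lem}\label{face}
Suppose that $\GFN_\Pi$ is D-algebraic. If $|\Pi|\ge2$, then
$\GFN_{\{\pi,\pi'\}}$ is D-algebraic for some $\pi\ne\pi'$ in $\Pi$. If $k=1$ and
$|\Pi|\ge3$, then $\GFN_{3,1}$ is D-algebraic.
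\end{lem}

\begin{proof}
Let $e_\pi$ be the indicator vector of $\pi$, and choose an edge
$[e_\pi,e_{\pi'}]$ of the convex hull of the vectors attached to $\Pi$. This edge
contains no other indicator vector. All these vectors have coordinate sum $k$, so
there is a linear form $\omega$ which vanishes at $e_\pi$ and $e_{\pi'}$ and is
positive at the others.

The series whose exponents satisfy $\omega\ge0$ form a ring. Deleting the
monomials with $\omega>0$ is an endomorphism of this ring which commutes with the
$x_i\partial_i$. The exponent of a tree is the sum of the indicator vectors of
its directions, so this endomorphism sends $\GFN_\Pi$ to $\GFN_{\{\pi,\pi'\}}$.
Lemma~\ref{small} gives the first claim. For the second, set all variables to
zero except three which belong to directions of $\Pi$.
\end{proof}

The series of Example~\ref{solved} are D-algebraic. Theorem~\ref{main} thus
follows from Theorems~\ref{two} and~\ref{three} below.

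\section{Non-ambiguous trees with two directions}\label{s:two}

\begin{thm}\label{two}
If $k\ge2$ and $\pi\ne\pi'$, then $N=\GFN_{\{\pi,\pi'\}}$ is not D-algebraic.
\end{thm}

Put $c=|\pi\cap\pi'|<k$, $u=x_\pi$ and $v=x_{\pi'}$. Then $N=AB$, where
$A=1+\int_\pi N$ and $B=1+\int_{\pi'}N$ are series in $u$ and $v$. Let
$\theta=u\partial_u$ and $D=v\partial_v$. The operator $x_i\partial_i$ acts as
$\theta$, $D$ or $\theta+D$ when $i$ lies in $\pi\setminus\pi'$,
$\pi'\setminus\pi$ or $\pi\cap\pi'$ respectively. Hence
\begin{equation}\label{eq:AB}
\theta^{k-c}(\theta+D)^cA=uAB,\qquad D^{k-c}(\theta+D)^cB=vAB .
\end{equation}

\subsection{A two-scale expansion}

Write $A=\sum_jA_j(u)v^j$ and $B=\sum_jB_j(u)v^j$. Then $A_0=\sum_nu^n/(n!)^k$ and
$B_0=1$, and for $j\ge1$
\begin{equation}\label{eq:ABj}
j^{k-c}(\theta+j)^cB_j=\sum_{i<j}A_iB_{j-1-i},\qquad
\bigl(\theta^{k-c}(\theta+j)^c-u\bigr)A_j=u\sum_{i<j}A_iB_{j-i}.
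\end{equation}
These linear equations continue $A_j$ and $B_j$ analytically to all $u>0$.

Put $\e=u^{-1/k}$ and $w=k/\e$, so that $\theta=\e^{-1}\partial_w$. We use the
classical expansion \cite[\S16.11 and \S10.40]{DLMF}
\[
A_0\sim C\,e^{w}\e^{(k-1)/2}(1+\alpha_1\e+\alpha_2\e^2+\cdots)
\qquad(u\to+\infty),
\]
where $C>0$, and $\alpha_1=1/16$ if $k=2$. It holds in a sector, so it can be
differentiated termwise. Let $\lambda$ be a constant, whose value only matters in
Subsection~\ref{ss:k2}, and put
\[
\phi=C\,e^{w+\lambda\e}\,\e^{c+(k-1)/2}.
\]
Let $\cA_j$ be the space of analytic functions $f$ on $u>0$ such that $f/\phi^j$
has an asymptotic expansion $\hat f\in\CC((\e))$ which can be differentiated
termwise any number of times.

\begin{lem}
For $j\ge0$ we have $B_j\in\cA_j$ and $\e^cA_j\in\cA_{j+1}$, and their expansions
lie in $\CC[[\e]]$.
\end{lem}

\begin{proof}
This is true for $j=0$. We then treat $B_1,\e^cA_1,B_2,\dots$ in turn. By
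\eqref{eq:ABj}, the function $f$ under consideration satisfies an equation
$\Lambda f=h$ with $h\in\cA_i$ and $\hat h\in\CC[[\e]]$. Here $\Lambda$ is a monic
operator in $\partial_w$ with coefficients in $\CC[\e]$. At $\e=0$ its
characteristic polynomial is $X^c$ with $i=j\ge1$, or $X^k-1$ with $i=j+1\ge2$.
In both cases all roots have real part less than $i$.

So there is a formal solution $\phi^i\hat f$ with $\hat f\in\CC[[\e]]$. Subtract
its first $M$ terms from $f$. The remainder $r$ satisfies
$\Lambda r=O(\phi^i\e^M)$, and the derivatives of $\Lambda r$ obey the same bound.
By Gronwall's inequality, the resolvent of the associated first-order system,
from $w'$ to $w\ge w'\ge1$, is $O(e^{\mu(w-w')})$ for some $\mu<i$. Variation of
constants then shows that $r$ and its derivatives are $O(\phi^i\e^M)$.
\end{proof}

The series $\sum_jf_jv^j$ with $f_j\in\cA_j$ form an integral domain. The map
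$\sum_jf_jv^j\mapsto\sum_j\hat f_j\sigma^j$ is a homomorphism from this domain to
$\CC((\e))[[\sigma]]$; it amounts to putting $\sigma=v\phi$. It turns $D$ and
$\theta$ into
\begin{equation}\label{eq:theta}
D=\sigma\partial_\sigma,\qquad
\theta=\Bigl(\frac1\e-\frac{2c+k-1}{2k}-\frac{\lambda\e}k\Bigr)D
-\frac1k\,\e\partial_\e .
\end{equation}
Let $y=\sum_my_m(\sigma)\e^m$ and $b=\sum_mb_m(\sigma)\e^m$ be the images of
$\e^cvA$ and $B$. Both $y$ and $b-1$ lie in $\sigma\CC[[\sigma,\e]]$, and
\eqref{eq:AB} becomes
\begin{equation}\label{eq:yb}
Py=Qb=yb,
\end{equation}
where
\[
P=\e^k\bigl(\theta+\tfrac ck\bigr)^{k-c}\bigl(\theta+\tfrac ck+D-1\bigr)^c,
\qquad Q=\e^cD^{k-c}(\theta+D)^c .
\]
For $f$ independent of $\e$, multiplying out the factors gives
\begin{equation}\label{eq:P}
\begin{aligned}
P(\e^mf)&=\e^m\Bigl(D^k+\e D^{k-1}\bigl(\tfrac{k-1}2(1-D)-m\bigr)+O(\e^2)\Bigr)f,\\
Q(\e^mf)&=\e^m\bigl(D^k+O(\e)\bigr)f .
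\end{aligned}
\end{equation}
The omitted terms are polynomials in $\e$ and $D$. In particular
\begin{equation}\label{eq:y0}
b_0=1+y_0,\qquad D^ky_0=y_0+y_0^2,\qquad y_0=\sigma+O(\sigma^2).
\end{equation}

\begin{lem}\label{transfer}
If $N$ is D-algebraic, then so is $yb\in\CC[[\sigma,\e]]$.
\end{lem}

\begin{proof}
The ring generated by $\e^{\pm1}$ and the $\theta^iD^j(vN)$ is small, and is
stable under $\theta$ and $D$. Its image is small and contains $yb$. By
\eqref{eq:theta}, this image is stable under $\sigma\partial_\sigma$ and
$\e\partial_\e$.
\end{proof}

\subsection{Deformations}

Let $\FF=\CC((\sigma))$, and let $K\subseteq\FF$ be the field generated over
$\CC(\sigma)$ by all the $D^iy_m$ and $D^ib_m$. Let
\[
\cL=\bigoplus_{\rho\in\CC/\ZZ}\sigma^\rho\,\FF[\ell],
\qquad D\sigma^\rho=\rho\sigma^\rho,\qquad D\ell=1 .
\]
Thus $\ell$ stands for $\log\sigma$. For $f\in\cL$ and $\rho\in\CC$, the
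coefficient $[\sigma^\rho]f$ is a polynomial in $\ell$. We call $\rho$ an
\emph{exponent} of $f$ if this coefficient is not zero. The operator
$\nu=\partial_\ell$ is $\FF$-linear and commutes with $D$.

\begin{defi}
Let $K'$ be a $D$-stable subfield of $K$ containing $\CC$. A \emph{deformation}
of $K'$ is a $\CC$-linear derivation $\delta:K'\to\cL$ which commutes with $D$.
We denote by $\cV$ the $\CC$-vector space of the pairs
\[
(f,g)=\Bigl(\sum_m\delta(y_m)\e^m,\ \sum_m\delta(b_m)\e^m\Bigr),
\]
where $\delta$ is a deformation of $K$. The exponents of $(f,g)$ are those of its
coefficients $f_m$ and $g_m$.
\end{defi}

By \eqref{eq:yb}, every element of $\cV$ satisfies
\begin{equation}\label{eq:lin}
Pf=Qg=bf+yg .
\end{equation}
The coefficient of $\e^m$ gives
\begin{equation}\label{eq:tri}
D^k(g_m-f_m)\equiv0,\qquad (D^k-1-2y_0)f_m\equiv y_0(g_m-f_m),
\end{equation}
modulo the $\CC[[\sigma]]$-span of the $D^if_{m'}$ and $D^ig_{m'}$ with $m'<m$.

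Let $Z$ consist of $0$ and the $k$-th roots of unity. Then \emph{all exponents of
$(f,g)$ lie in $Z+\NN$}. Otherwise, take the first $m$ for which this fails, and
the least exponent $\rho$ of $(f_m,g_m)$ in an offending class modulo $\ZZ$. The
coefficient of $\sigma^\rho$ in \eqref{eq:tri} gives a contradiction, since $D^k$
and $D^k-1$ are injective on $\sigma^\rho\CC[\ell]$. In particular, each class
modulo $\ZZ$ which contains an exponent of $(f,g)$ contains a least one.

\begin{lem}\label{extend}
If $K'$ has finite transcendence degree $r$ over $\CC$, then its deformations form
a space of dimension $r$, and each of them extends to a deformation of $K$.
\end{lem}

\begin{proof}
Let $M(K')=\FF\otimes_{K'}\Omega_{K'/\CC}$, where $\Omega$ denotes K\"ahler
differentials. This is an $\FF$-space of dimension $r$, and a differential module
for the rule $D(h\,dx)=(Dh)\,dx+h\,d(Dx)$. As the characteristic is zero, it is a
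submodule of $M(K)$. The deformations of $K'$ are the $\FF$-linear maps
$M(K')\to\cL$ which commute with $D$.

We use three facts on finite-dimensional differential modules over $\FF$
\cite[\S3.1]{vdPS}. A monic operator in $D$ with coefficients in $\CC[[\sigma]]$
defines a regular singular module. Regular singular modules are closed under
submodules, quotients and extensions. Each of them has a basis in which $D$ has a
constant matrix. By the last fact, the $D$-equivariant linear maps from a regular
singular module of dimension $s$ to $\cL$ form a $\CC$-space of dimension $s$.
Counting dimensions shows that restriction of these maps to a submodule is
surjective.

Now $M(K)$ is the union of the chain of submodules obtained by adjoining in turn
\[
d\sigma,\quad d(b_0-y_0),\quad dy_0,\quad d(b_1-y_1),\quad dy_1,\quad\dots
\]
The relations \eqref{eq:tri} also hold for $dy_m$ and $db_m$. So each successive
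quotient is generated by an element killed by $D-1$, $D^k$ or $D^k-1-2y_0$, and
every member of the chain is regular singular. One of them contains $M(K')$,
which gives the dimension. A deformation of $K'$ then extends step by step along
the chain.
\end{proof}

\emph{For the rest of Section~\ref{s:two}, we assume that $N$ is D-algebraic, and
we look for a contradiction.}

\begin{lem}\label{nilp}
The space $\cV$ has finite dimension, and $\nu$ acts nilpotently on it.
\end{lem}

\begin{proof}
Let $K'$ be generated by the coefficients of the powers of $\e$ in $yb$, and by
their images under the powers of $D$. It is small by Lemmas~\ref{transfer}
and~\ref{small}, so its deformations form a finite-dimensional space. Suppose
that a deformation of $K$ vanishes on $K'$. Then $Pf=Qg=bf+yg=0$. If $m$ is the
first index with $(f_m,g_m)\ne0$, we get $D^kf_m=D^kg_m=0$, so
$f_m,g_m\in\CC[\ell]$. We also get $(1+y_0)f_m+y_0g_m=0$. The coefficients of
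$\sigma^0$ and $\sigma^1$ give $f_m=g_m=0$, which is absurd. So $(f,g)$ is
determined by the restriction of $\delta$ to $K'$, and $\dim\cV<\infty$.

If $\delta$ is a deformation then so is $\nu\circ\delta$, hence $\nu$ acts on
$\cV$. As $\cV$ has finite dimension, reduction modulo some $\e^M$ is injective on
it, and the reductions have bounded degree in $\ell$.
\end{proof}

\begin{prop}\label{key}
Let $(f,g)\in\cV$, and let $\rho\ne0$ be an exponent of $(f,g)$ which is least in
its class modulo $\ZZ$. Then $\rho=\pm1$, and $[\sigma^\rho]f_m\ne0$ for
\[
m=\frac{(k-1)(1-\rho)}2 .
\]
In particular, all exponents of $(f,g)$ are integers $\ge-1$.
\end{prop}

\begin{proof}
Let $\psi,\chi\in\CC[\ell][[\e]]$ be the coefficients of $\sigma^\rho$ in $f$ and
$g$. Since $y$ and $b-1$ are divisible by $\sigma$, equation \eqref{eq:lin} gives
$P(\sigma^\rho\psi)=Q(\sigma^\rho\chi)=\sigma^\rho\psi$. As $\rho\neq0$, the
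operator $Q$ is injective on $\sigma^\rho\CC[\ell][[\e]]$. Hence $\psi\ne0$.

By Lemma~\ref{nilp}, $\psi$ is a polynomial in $\ell$. Let
$\bar\psi\in\CC[[\e]]$ be its leading coefficient, and let $m$ be the valuation of
$\bar\psi$. Since $\nu$ commutes with $P$, we have
$P(\sigma^\rho\bar\psi)=\sigma^\rho\bar\psi$. By \eqref{eq:P}, the coefficient of
$\e^m$ gives $\rho^k=1$. The coefficient of $\e^{m+1}$ then gives
$m=(k-1)(1-\rho)/2$. As $k\ge2$, the number $\rho$ is real.
\end{proof}

\subsection{Edges of dimension at least three}

Let $K_0=\CC(y_0,Dy_0,\dots,D^{k-1}y_0)$. This field is $D$-stable by
\eqref{eq:y0}.

\begin{lem}\label{trdeg}
The field $K_0$ has transcendence degree $1$ over $\CC$.
\end{lem}

\begin{proof}
A non-zero deformation $\delta$ of $K_0$ is determined by $f_0=\delta y_0\neq0$,
and $(D^k-1-2y_0)f_0=0$. By Lemma~\ref{extend} and Proposition~\ref{key}, the
exponents of $f_0$ are integers. Its lowest term is killed by $D^k-1$. This term
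is therefore $\gamma\sigma$, or $\gamma\sigma^{-1}$ with $k$ even, for a constant
$\gamma\ne0$.

For even $k$, multiplying \eqref{eq:y0} by $Dy_0$ and integrating gives
\[
\frac12\sum_{i=1}^{k-1}(-1)^{i-1}(D^iy_0)(D^{k-i}y_0)=\frac{y_0^2}2+\frac{y_0^3}3 .
\]
Suppose that $f_0$ starts with $\gamma\sigma^{-1}$. Applying $\delta$ and taking
the coefficient of $\sigma^0$ gives $-(k-1)\gamma=\gamma$, which is impossible.
So $\delta\mapsto[\sigma]f_0$ embeds the deformations of $K_0$ in $\CC$. We
conclude by Lemma~\ref{extend}, since $y_0\notin\CC$.
\end{proof}

We now study the poles of solutions of \eqref{eq:y0}. The combination of Laurent
expansions and periodicity used below comes from the theory of Briot--Bouquet
equations \cite{ELN,Gal}.

\begin{lem}\label{puiseux}
Every Puiseux series $Y(t)$ satisfying $Y^{(k)}=Y+Y^2$ is a Laurent series in $t$.
If it has a pole, it is a Laurent series in $t^k$.
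\end{lem}

\begin{proof}
Suppose that $Y$ has no pole and has a least non-integer exponent $q$. Then
$t^{q-k}$ occurs in $Y^{(k)}$ but not in $Y+Y^2$, which is absurd.

If $Y$ has a pole, its leading term is $\gamma t^{-k}$ with
$2|\gamma|=(k+1)(k+2)\cdots(2k)$. Suppose that $q>-k$ is its least exponent
outside $k\ZZ$. The coefficient of $t^{q-k}$ gives
$q(q-1)\cdots(q-k+1)=2\gamma$. The left side has modulus less than $2|\gamma|$
for $-k<q<2k$, and greater than $2|\gamma|$ for $q>2k$. So $q=2k$, which
contradicts the choice of $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two} for $k\ge3$]
By Lemma~\ref{trdeg}, $K_0$ is the function field of a compact Riemann surface,
on which $D$ is a non-zero meromorphic vector field. Consider a point with local
coordinate $s$, and let $1-e$ be the order of $Ds$ there.

If $e\le0$, then $D$ does not increase the order of a pole. By \eqref{eq:y0}, the
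function $y_0$ has no pole at this point. If $e\ge1$, then $t=\int_0 ds/Ds$
vanishes to order $e$, and $D=d/dt$. Thus $y_0$ is a Puiseux series in $t$. By
Lemma~\ref{puiseux}, $K_0\subseteq\CC((t))$, so $e=1$.

Hence $D$ is holomorphic, and $y_0$ is finite at the zeros of $D$. The inclusion
$K_0\subseteq\CC((\sigma))$ defines a point where $y_0=0$ and $Dy_0/y_0=1$, so $D$
has a simple zero there. The surface is therefore the Riemann sphere, and
$D=\mu\xi\partial_\xi$ for some coordinate $\xi$ and some $\mu\ne0$.

So $y_0=r(\xi)$, where $r$ is a non-constant rational function, finite at $0$ and
$\infty$. We scale $\xi$ so that $r$ has a pole at $1$. By Lemma~\ref{puiseux},
the meromorphic function $Y(t)=r(e^{\mu t})$ satisfies $Y(e^{2i\pi/k}t)=Y(t)$. It
has the periods $2i\pi/\mu$ and $e^{2i\pi/k}\cdot2i\pi/\mu$, so it is elliptic
because $k\ge3$. It also tends to $r(0)$ as $\operatorname{Re}(\mu t)\to-\infty$.
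Hence it is constant, a contradiction.
\end{proof}

\subsection{Edges of dimension two}\label{ss:k2}

Let $k=2$, so that $c\in\{0,1\}$. Now $y_0$ is rational, and the obstruction
appears at a higher order in $\e$. When $c=1$, the series $\partial_uA$ and
$\partial_vB$ both equal $(\theta+D+1)^{-1}N$. This gives the further equation
\begin{equation}\label{eq:c1}
Db=\e\bigl(\theta+\tfrac12\bigr)y\qquad(c=1).
\end{equation}

\begin{lem}\label{relation}
Let $m\ge2$, and let $(f,g)\in\cV$ be divisible by $\e^m$. Then $[\sigma^0]f=0$.
The series $\chi=[\sigma^0]g=\sum_i\chi_i\e^i$ has degree at most $1-c$ in
$\ell$, and
\[
\nu\chi_{m+1}=-\frac m2\,\chi_m .
\]
\end{lem}

\begin{proof}
Since $f_1=0$, Proposition~\ref{key} excludes the exponent $-1$. Then
\eqref{eq:lin} gives $(P-1)[\sigma^0]f=0$. As $P-1$ is injective on
$\CC[\ell][[\e]]$, we get $[\sigma^0]f=0$. It follows that $D^2\chi=0$ if $c=0$,
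by \eqref{eq:lin}, and that $D\chi=0$ if $c=1$, by \eqref{eq:c1}.

So the element $(\nu^2f,\nu^2g)$ of $\cV$ has only positive exponents, and it is
divisible by $\e$. By Proposition~\ref{key} it vanishes. Hence $\psi=[\sigma]f$
satisfies $\nu^2\psi=0$. The coefficient of $\sigma$ in \eqref{eq:lin} gives
\[
(P-1)(\sigma\psi)=\sigma\,([\sigma]y)\,\chi,
\qquad\text{where }[\sigma]y\in1+\e\CC[[\e]].
\]
Here $D$ acts on $\psi$ as $1+\nu$. By \eqref{eq:P}, the coefficient of $\e^m$
gives $2\nu\psi_m=\chi_m$, so $\nu\chi_m=0$. Applying $\nu$ to the coefficient of
$\e^{m+1}$ gives $-m\,\nu\psi_m=\nu\chi_{m+1}$.
\end{proof}

We shall exhibit a deformation which violates this relation. Put
\[
z=\frac\sigma6,\qquad h=\frac{6z}{1-z},\qquad L=\log(1-z),\qquad
\Delta=D^2-1-2y_0 .
\]
The solution of \eqref{eq:y0} is $y_0=Dh=6z/(1-z)^2$, and $h=-6DL$. The
computations below use the identities
\begin{gather*}
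h^2=6(y_0-h),\qquad zh=h-6z,\qquad zy_0=y_0-h,\qquad Dy_0=y_0+\tfrac13hy_0,\\
\Delta y_0=-y_0^2,\qquad \Delta h=y_0-h-\tfrac53hy_0,\qquad \Delta z=2h-2y_0,\\
\Delta z^2=3z^2-12z+4h-2y_0 .
\end{gather*}
The kernel of $\Delta$ in $\CC[[\sigma]]$ is $\CC\,Dy_0$. By \eqref{eq:yb} and
\eqref{eq:P},
\begin{equation}\label{eq:y1}
\Delta y_1=\tfrac12(D^2-D)y_0+y_0(b_1-y_1).
\end{equation}
For both values of $c$ we shall find that $L\in K$. The function $L$ is
transcendental over $\CC(\sigma)$, and $DL\in\CC(\sigma)$. So the rules
$\delta\sigma=0$ and $\delta L=1$ define a deformation of $\CC(\sigma,L)$. We
extend it to $K$ by Lemma~\ref{extend}, and we denote by $(f,g)$ the resulting
element of $\cV$.

\begin{proof}[Proof of Theorem~\ref{two} for $k=2$ and $c=0$]
Take $\lambda=0$. With $y_{-1}=0$, the equation $D^2b=Py$ reads
\[
D^2(b_m-y_m)=-\tfrac12D(D+2m-3)\,y_{m-1}+\tfrac1{16}(D+2m-4)^2y_{m-2}
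\qquad(m\ge1).
\]
Thus $b_1-y_1=\frac12(h-y_0)$, and \eqref{eq:y1} becomes
$\Delta y_1=\frac13hy_0$. Hence
\[
y_1\in-\tfrac15h-\tfrac1{10}z+\CC\,Dy_0 .
\]
Let $J\in\sigma\CC[[\sigma]]$ satisfy $DJ=y_1$. Then $J\in\frac65L+\CC(\sigma)$,
and
\begin{align*}
b_2-y_2&=-\tfrac12J-\tfrac12y_1+\tfrac1{16}y_0,\\
D(b_3-y_3)&=\tfrac14J-\tfrac12(D+3)y_2+\tfrac1{16}(D+4)y_1 .
\end{align*}
So $L\in K$. The functions $y_0,y_1,b_0,b_1$ are rational, so
Lemma~\ref{relation} applies with $m=2$. Apply $\delta$ to the last two equations
and take the coefficient of $\sigma^0$. We get $\chi_2=-\frac35$ and
$\nu\chi_3=\frac3{10}$, whereas the lemma requires $\nu\chi_3=\frac35$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two} for $k=2$ and $c=1$]
Take $\lambda=\frac7{240}$, so that $[\sigma]y_1=\frac1{16}-\lambda=\frac1{30}$.
Equation \eqref{eq:c1} gives
\begin{gather*}
b_1-y_1=\tfrac12h-\tfrac34y_0,\qquad b_2-y_2=-\tfrac34y_1-\tfrac\lambda2y_0,\\
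D(b_3-y_3)=-\tfrac12y_2-D\bigl(\tfrac34y_2+\tfrac\lambda2y_1\bigr).
\end{gather*}
Then \eqref{eq:y1} becomes $\Delta y_1=\frac13hy_0-\frac14y_0^2$. Together with
the value of $[\sigma]y_1$, this gives
\[
y_1=\tfrac14y_0-\tfrac15h-\tfrac1{10}z .
\]
The coefficient of $\e^2$ in $Py=yb$ is
\begin{align*}
\Delta y_2&=\tfrac12(D^2+D)y_1+\bigl(\tfrac1{16}(3D-2)(D-2)+\lambda D^2\bigr)y_0
+y_1b_1+y_0(b_2-y_2)\\
&=\tfrac7{480}y_0^2+\tfrac16hy_0-\tfrac{73}{300}y_0+\tfrac14h
-\tfrac1{25}z+\tfrac1{100}z^2 .
\end{align*}
Hence
\[
y_2\in-\tfrac7{480}y_0-\tfrac1{10}h+\tfrac{41}{600}z+\tfrac1{300}z^2+\CC\,Dy_0,
\qquad b_3-y_3\in-\tfrac3{10}L+\CC(\sigma).
\]
So $L\in K$, and $y_i,b_i$ are rational for $i\le2$. Lemma~\ref{relation} applies
with $m=3$ and $\chi_3=-\frac3{10}$. It requires $\nu\chi_4=\frac9{20}$, but it
also says that $\chi$ does not depend on $\ell$. This is a contradiction.
\end{proof}

\section{Non-ambiguous trees of dimension $(3,1)$}\label{s:three}

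\begin{thm}\label{three}
The series $\GFN_{3,1}$ is not D-algebraic.
\end{thm}

This section is independent of Section~\ref{s:two} and has its own notation.

\subsection{Differential equations in two variables}

Call the variables $x,y,z$. By \eqref{eq:main} we have $N=\GFN_{3,1}=ABC$, where
$A=1+\int_xN$, $B=1+\int_yN$ and $C=1+\int_zN$. In particular
$e^{-x}A=\exp\int_x(BC-1)$. An induction on $i+j$ now shows the following. The
coefficient of $y^iz^j$ in $B-1$ and in $C-1$ is a linear combination of
$e^x,\dots,e^{(i+j)x}$, and in $e^{-x}A$ it is a linear combination of
$1,e^x,\dots,e^{(i+j)x}$.

Put $X=e^{-x}$, $\sigma=ye^x$, $\tau=ze^x$ and
$E=\sigma\partial_\sigma+\tau\partial_\tau$. Then $XA$, $B$ and $C$ lie in
$\CC[X][[\sigma,\tau]]$. On this ring, $X\partial_y$, $X\partial_z$ and
$\partial_x$ act as $\partial_\sigma$, $\partial_\tau$ and $E-X\partial_X$. Let
$a,b,c$ be the images of $XA,B,C$ under the homomorphism $X\mapsto0$, and let
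$n=abc$. Then
\begin{equation}\label{eq:abc}
(1+E)a=\partial_\sigma b=\partial_\tau c=n,\qquad
a(0,0)=b(0,\tau)=c(\sigma,0)=1 .
\end{equation}
The series $\partial_\sigma^i\partial_\tau^jn$ is the image of
$X^{1+i+j}\partial_y^i\partial_z^jN$. By Lemma~\ref{small}, \emph{if $N$ is
D-algebraic then so is $n$}.

We change unknowns by setting
\[
\varphi=\exp\Bigl(-\int_0^\sigma a\,d\sigma\Bigr),\qquad U=\varphi b,\qquad
V=\varphi a,\qquad R=\varphi ab(c-1).
\]
From \eqref{eq:abc} we get $E\varphi=(1-b)\varphi$ and
$c=\exp\int_0^\tau ab\,d\tau$. Therefore
\begin{equation}\label{eq:R}
\partial_\sigma U=EV=R
=\frac{UV}\varphi\Bigl(\exp\int_0^\tau\frac{UV}{\varphi^2}\,d\tau-1\Bigr).
\end{equation}
From now on, a subscript $j$ on one of these series denotes the coefficient of
$\tau^j$. Put $p=1-\sigma$. Then $U_0=V_0=1$ and $\varphi_0=p$, and for $j\ge1$
\begin{equation}\label{eq:rec}
U_j=\int_0^\sigma R_j\,d\sigma,\qquad
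\sigma^jV_j=\int_0^\sigma\sigma^{j-1}R_j\,d\sigma,\qquad
(j-1)\varphi_j=\sigma V_j-U_j .
\end{equation}
By \eqref{eq:R}, $R_j$ only involves coefficients of index less than $j$. Put
$L=-\frac12\log p$. Using $\partial_\sigma\varphi=-V$ to find $\varphi_1$, we get
\begin{equation}\label{eq:first}
R_1=p^{-3},\quad U_1=\tfrac12(p^{-2}-1),\quad V_1=\tfrac12(p^{-2}+p^{-1}),\quad
\varphi_1=\tfrac12(1-p^{-1})-L .
\end{equation}

\subsection{Iterated integrals}

Let $\cO=\CC[\sigma,\sigma^{-1},p^{-1}]$, $\omega_0=d\sigma/(\sigma p)$ and
$\omega_1=d\sigma/(2p)$. The form $\omega_0$ has residue $1$ at $0$ and is regular
at $\infty$. The form $\omega_1$ is regular at $0$ and has residue $\frac12$ at
$\infty$.

We use the following result on multiple polylogarithms \cite{MPH,DDMS}. There are
analytic functions $H_w$ on $(0,1)$, indexed by the words $w$ on $\{0,1\}$, such
that
\[
H_\emptyset=1,\qquad H_1=L,\qquad dH_{0w}=H_w\,\omega_0,\qquad
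dH_{1w}=H_w\,\omega_1 .
\]
They multiply according to the shuffle product, and they are linearly independent
over $\CC(\sigma)$. (The usual statement uses $d\sigma/\sigma$ and $d\sigma/p$.
Our forms are another basis of the same space.)

Let $\cH=\bigoplus_w\cO H_w$, which is an integral domain, and let $F[w]\in\cO$ be
the coefficient of $H_w$ in $F$. The \emph{weight} of $F$ is the greatest length
of a word with $F[w]\ne0$. We have $H_{1^m}=L^m/m!$, and deleting the words which
contain a $0$ is a ring homomorphism $\cH\to\cO[L]$. By the \emph{coefficient of
$L^m$} in $F$ we mean $F[1^m]/m!$.

The relation $\partial_\sigma F=G$ is equivalent to
\begin{equation}\label{eq:word}
G[w]\,d\sigma=d\bigl(F[w]\bigr)+F[0w]\,\omega_0+F[1w]\,\omega_1
\qquad\text{for all }w .
\end{equation}
Every form in $\cO\,d\sigma$ is the sum of an element of $d\cO$ and a
$\CC$-linear combination of $\omega_0$ and $\omega_1$, determined by its residues
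at $0$ and $\infty$. So \eqref{eq:word} can be solved by decreasing length. If
$G$ has weight at most $m$, its primitives lie in $\cH$ and have weight at most
$m+1$. They have weight at most $m$ if the forms $G[w]\,d\sigma$ with $|w|=m$ have
no residue at $0$ or $\infty$.

\subsection{The terms of highest weight}

We say that $F\in\cH[[\tau]]$ has \emph{defect at least $e$} if each $F_j$ has
weight at most $j-e$; in particular $F_j=0$ for $j<e$. Defects add under
multiplication, and $\int_0^\tau$ raises the defect by one. Put $q=p-L\tau$, so
that $q$ and $1/q$ have defect at least $0$. Write
\[
U=1+\tilde U,\qquad V=1+\tilde V,\qquad \varphi=q+\tilde\varphi .
\]

\begin{lem}\label{defect}
The series $\tilde U,\tilde V,\tilde\varphi$ lie in $\cH[[\tau]]$ and have defect
at least $1$. Modulo series of defect at least $3$,
\begin{equation}\label{eq:R2}
R\equiv\frac\tau{pq^2}+\frac{\tau^2}{2p^2q^3}
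+\frac\tau{pq^2}\Bigl(\tilde U+\tilde V-\frac{\tilde\varphi}q\Bigr)
+\frac1q\int_0^\tau\Bigl(\tilde U+\tilde V-\frac{2\tilde\varphi}q\Bigr)
\frac{d\tau}{q^2}.
\end{equation}
\end{lem}

\begin{proof}
The statement holds up to order $\tau^1$ by \eqref{eq:first}. Let $j\ge2$, and
suppose that it holds below order $\tau^j$. Expanding \eqref{eq:R} and using
$\int_0^\tau q^{-2}d\tau=\tau/(pq)$ gives \eqref{eq:R2} at order $\tau^j$. All
terms but the first contribute in weight at most $j-2$, so
\begin{equation}\label{eq:top}
R_j=jL^{j-1}p^{-j-2}+(\text{terms of weight at most }j-2).
\end{equation}
The forms $p^{-j-2}d\sigma$ and $\sigma^{j-1}p^{-j-2}d\sigma$ have no residue at
$0$ or $\infty$. By \eqref{eq:rec}, the functions $U_j$, $V_j$ and $\varphi_j$
have weight at most $j-1$.
\end{proof}

\begin{lem}\label{topterms}
Let $j\ge2$.
\begin{enumerate}
\item If $|w|=j-2$ and $w$ contains a $0$, then $U_j[1w]=0$.
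\item $U_j[01^{j-2}]$ is the constant $\Res_{\sigma=0}R_j[1^{j-2}]$.
\item The coefficients of $L^{j-1}$ in $U_j$ and in $V_j$ are respectively
\[
\frac j{j+1}\,p^{-j-1}\qquad\text{and}\qquad
p^{-j}+\frac j{j+1}\,\sigma p^{-j-1}-\frac{(-1)^j}{j+1}\,\sigma^{-j}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
First let $|w|=j-1$, and use \eqref{eq:rec}, \eqref{eq:word} and \eqref{eq:top}.
If $w$ contains a $0$, then $U_j[w]$ and $\sigma^jV_j[w]$ are constants. The
coefficients of $L^{j-1}$ in $U_j$ and in $\sigma^jV_j$ are, up to additive
constants,
\begin{equation}\label{eq:prim}
\frac j{j+1}\,p^{-j-1}\qquad\text{and}\qquad
\Bigl(\frac\sigma p\Bigr)^j+\frac j{j+1}\Bigl(\frac\sigma p\Bigr)^{j+1}.
\end{equation}
Together with \eqref{eq:first}, this shows that $U_i[w]$, $\sigma^iV_i[w]$ and
$\tilde\varphi_i[w]$ are bounded at $\infty$ for all $i\ge1$ and $|w|=i-1$.

Now let $|w|=j-2$. By \eqref{eq:R2}, we have $R_j[w]=O(\sigma^{-3})$ at $\infty$.
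Take residues in \eqref{eq:word} with $F=U_j$. The residue at $\infty$ shows that
$U_j[1w]$ vanishes at $\infty$. This proves the first claim, and the third for
$U_j$. The residue at $0$ proves the second claim.

It follows that, for every $i\ge1$, the coefficients of $L^{i-1}$ in $U_i$, $V_i$
and $\tilde\varphi_i$ are $O(\sigma^{1-i})$ at $\infty$. In the expansion of
$1/q$, each factor $L\tau$ comes with a factor $1/p$. Hence \eqref{eq:R2} gives
$R_j[1^{j-2}]=O(\sigma^{-j-1})$, and $\sigma^{j-1}R_j[1^{j-2}]\,d\sigma$ has no
residue at $\infty$. By \eqref{eq:word} with $F=\sigma^jV_j$ and $w=1^{j-2}$, the
coefficient of $L^{j-1}$ in $\sigma^jV_j$ vanishes at $\infty$. The second
expression in \eqref{eq:prim} equals $(-1)^j/(j+1)$ at $\infty$, which determines
the additive constant.
\end{proof}

\begin{prop}\label{gamma}
Infinitely many of the constants $\gamma_m=U_{m+2}[01^m]$ are non-zero.
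\end{prop}

\begin{proof}
We show that $\Gamma(\zeta)=\sum_{m\ge0}\gamma_m\zeta^m/m!$ is not a polynomial.
Delete the words which contain a $0$, and put $\zeta=L\tau$. A series of defect at
least $e$ then becomes an element of $\tau^e\cO[[\zeta,\tau]]$. By
Lemma~\ref{topterms}, $\Gamma$ is the residue at $\sigma=0$ of the coefficient of
$\tau^2$ in $R$. In this proof, residues and $\partial_\sigma$ are taken at fixed
$\zeta$.

Define
\[
\chi(\zeta)=\sum_{m\ge1}\frac{(-\zeta/\sigma)^m}{m(m+2)} .
\]
By Lemma~\ref{topterms} and \eqref{eq:rec}, modulo $\tau^2$ and modulo terms
regular at $\sigma=0$, we have
\[
\tilde U\equiv0,\qquad \tilde V\equiv-\tau\,\partial_\sigma\chi,\qquad
\tilde\varphi\equiv\tau\chi .
\]
Terms regular at $0$ do not contribute to the residue of \eqref{eq:R2}. With
$q=p-\zeta$, we obtain
\begin{align*}
\Gamma(\zeta)&=-\Res_{\sigma=0}\biggl[\frac1{pq}\,
\partial_\sigma\frac{\chi(\zeta)}q
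+\frac1q\int_0^1t\,\partial_\sigma\frac{\chi(t\zeta)}{(p-t\zeta)^2}\,dt\biggr]\\
&=\Res_{\sigma=0}\biggl[\chi(\zeta)\Bigl(\frac1{p^2q^2}+\frac1{pq^3}\Bigr)
+\frac1{q^2}\int_0^1\frac{t\,\chi(t\zeta)}{(p-t\zeta)^2}\,dt\biggr],
\end{align*}
where the second line is an integration by parts. Since
$\frac1{m(m+2)}=\int_0^1\frac{1-r^2}2\,r^{m-1}dr$, every $F$ regular at $0$
satisfies
\[
\Res_{\sigma=0}\bigl[\chi(-s)F(\sigma)\bigr]=s\int_0^1\frac{1-r^2}2\,F(rs)\,dr .
\]
Thus $\Gamma(-s)$ is the Taylor series at $s=0$ of
\begin{multline*}
s\int_0^1\frac{1-r^2}2\biggl[\frac1{(1-rs)^2(1+s-rs)^2}
+\frac1{(1-rs)(1+s-rs)^3}\\
+\int_0^1\frac{t^2\,dt}{(1+s-rts)^2(1+ts-rts)^2}\biggr]dr .
\end{multline*}
This function is analytic on $[0,1)$, and the three terms in the bracket are
positive. By Fatou's lemma, the contribution of the first one tends to $+\infty$
as $s\to1$, because $\int_0^1(1-r^2)(1-r)^{-2}dr$ diverges. So $\Gamma$ is not a
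polynomial.
\end{proof}

\begin{exple}
The formula gives $\gamma_0=0$ and $\gamma_1=-\frac79$. Let us check the second
value directly. The coefficients of $L$ in $V_2$ and $\varphi_2$ have polar parts
$-\frac13\sigma^{-2}$ and $-\frac13\sigma^{-1}$. They enter $R_3$ through
$\frac43V_2p^{-3}-\frac53\varphi_2p^{-4}$, and the residue is
$-\frac43+\frac59=-\frac79$.
\end{exple}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{three}]
For $i\in\{0,1\}$, let $\nu_i$ be the $\cO$-linear map on $\cH$ which sends
$H_{wi}$ to $H_w$ and kills the other basis elements. It is a derivation for the
shuffle product, it commutes with $\partial_\sigma$, and it lowers the weight. The
iterated bracket
\[
\delta_m=[\cdots[[\nu_0,\nu_1],\nu_1],\dots,\nu_1]
=\sum_{i=0}^m(-1)^i\binom mi\nu_1^i\nu_0\nu_1^{m-i}
\]
is therefore a derivation which commutes with $\partial_\sigma$ and kills all
elements of weight at most $m$. By Lemmas~\ref{defect} and~\ref{topterms},
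\begin{equation}\label{eq:bracket}
\delta_mU_{m+2}=\sum_{i=0}^m(-1)^i\binom mi\,U_{m+2}[1^i01^{m-i}]=\gamma_m .
\end{equation}

Suppose that $N$, and hence $n$, is D-algebraic. The coefficients of
$a=V/\varphi$, $b=U/\varphi$, $c$ and $n$ lie in $\cH$. By Lemma~\ref{small}, all
the $n_j$ are algebraic over the field generated by finitely many of them. For
large $m$, the derivation $\delta=\delta_m$ kills these finitely many elements.
Hence it kills every $n_j$.

By \eqref{eq:abc}, it follows that $\delta c=0$, that $\delta b_j\in\CC$, and that
$\delta a_j\in\CC\sigma^{-j-1}$. We also have $b\,\delta a+a\,\delta b=0$, and
$a_0=b_0=1/p$. At the first index $j$ with $(\delta a_j,\delta b_j)\ne0$, we would
get $\delta a_j+\delta b_j=0$, which is impossible. So $\delta a=\delta b=0$.

The equation $\tau\partial_\tau\varphi=(1-b+\sigma a)\varphi$, with
$\varphi_0=p$, now gives $\delta\varphi=0$. Hence $\delta U=0$. By
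\eqref{eq:bracket}, $\gamma_m=0$ for all large $m$, which contradicts
Proposition~\ref{gamma}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{rque}
Integration in one variable does not preserve D-algebraicity in the others, so
Theorem~\ref{main} does not exclude representations of $\GFN_{d,k}$ by integrals
with parameters. We also leave open whether, in the non-D-algebraic cases, every
algebraic partial differential equation satisfied by $\GFN_{d,k}$ is a
consequence of the one found in \cite{ABD}.
\end{rque}

\end{document}
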